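\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb C}
\newcommand{\sect}[1]{\bigskip\begin{center}\textbf{#1}\end{center}}

\begin{document}

\title{\bf The trace formula and the hereditary approximation property in Orlicz sequence spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $M$ be an Orlicz function such that $M(t)/t^2$ is monotone and $M(t^2)\approx t^2M(t)$ near zero. We prove that Lidskii's trace formula holds in $\ell_M$ if and only if all subspaces and quotients of $\ell_M$ have the approximation property, and that this happens exactly when
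\[
\int_0^1\frac{\sqrt{M(t)}}{t^2}\,dt=\int_0^1\frac{dt}{\sqrt{M(t)}}=\infty .
\]
If $M(t)/t^2$ is non-decreasing, the same condition characterizes the hereditary approximation property. The criterion also holds for all logarithmico-exponential Orlicz functions. For $M(t)\approx t^2|\log t|^a$ it reads $|a|\le 2$. Thus some classical Zygmund and Lorentz sequence spaces have the hereditary approximation property. The non-Hilbertian symmetric examples known earlier, due to Johnson and Szankowski, are much closer to $\ell_2$.
\end{abstract}

\sect{1. Introduction and preliminaries}

A Banach space has the \emph{hereditary approximation property} (HAP) if each of its closed subspaces has the approximation property (AP). The constructions of Davie \cite{Da} and Szankowski \cite{Sz} show that such a space has type $2-\varepsilon$ and cotype $2+\varepsilon$ for every $\varepsilon>0$. In particular, $\ell_p$ has the HAP only for $p=2$. The first non-Hilbertian space with the HAP was found by Johnson \cite{Jo}, and Pisier \cite{Pi} proved that all weak Hilbert spaces have it. Johnson asked for a non-Hilbertian example with a symmetric basis.

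This question was answered by Johnson and Szankowski \cite{JS12}. Let $d_n(X)$ be the supremum of the Banach--Mazur distances from the $n$-dimensional subspaces of $X$ to $\ell_2^n$. They showed that $X$ has the HAP if $d_n(X)$ grows sufficiently slowly, and they constructed a non-Hilbertian Orlicz space with such growth. In \cite{JS14} they obtained Lidskii's trace formula under a hypothesis of the same kind. Further examples based on their theorem are given in \cite{MS}. The growth allowed is extremely slow, far below any positive power of $\log n$, and they asked whether $d_n(X)=o(\log n)$ is enough for the HAP.

These results leave open which Orlicz spaces near $\ell_2$ have the HAP or satisfy the trace formula, even for the functions $t^2|\log t|^a$. Here we give an exact criterion for a class of Orlicz functions that contains these. We first fix the terminology.

\medskip
Scalars are complex (see Remark 1 for the real case), and subspaces are closed. We write $f\approx g$ if $f/g$ lies between two positive constants. The letters $c,C$ denote positive constants which may change from line to line.

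By Grothendieck's criterion \cite[Theorem 1.e.4]{LT}, a Banach space $Z$ has the AP if and only if
\begin{equation}\label{AP}
\sum_i\|z_i^*\|\,\|z_i\|<\infty,\quad \sum_i\langle z_i^*,z\rangle z_i=0\ \ (z\in Z)
\quad\Longrightarrow\quad \sum_i\langle z_i^*,z_i\rangle=0 .
\end{equation}
We say that $X$ has the \emph{Lidskii property} if
\begin{equation}\label{Lid}
\sum_i\langle y_i,x_i\rangle=\sum_k\lambda_k(T)
\end{equation}
for every operator $Tx=\sum_i\langle y_i,x\rangle x_i$ on $X$ such that $\sum_i\|y_i\|\|x_i\|<\infty$ and $\sum_k|\lambda_k(T)|<\infty$. Here $\lambda_k(T)$ are the non-zero eigenvalues, repeated according to algebraic multiplicity. Hilbert spaces have this property by Lidskii's theorem \cite{GK}.

A \emph{symmetric sequence space} is a Banach ideal space of sequences which contains the unit vectors $e_n$ and whose norm is invariant under permutations. Its \emph{fundamental function} is $\phi(n)=\|e_1+\dots+e_n\|$.

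An \emph{Orlicz function} is a convex, strictly increasing function $M$ on $[0,\infty)$ with $M(0)=0$. We normalize it by $M(1)=1$. The space $\ell_M$ has the norm
\[
\|x\|_M=\inf\Big\{\lambda>0:\sum_nM(|x(n)|/\lambda)\le1\Big\}
\]
and the fundamental function $\phi(n)=1/M^{-1}(1/n)$. Put
\[
J_1(M)=\int_0^1\frac{\sqrt{M(t)}}{t^2}\,dt,\qquad
J_2(M)=\int_0^1\frac{dt}{\sqrt{M(t)}} .
\]
We call $M$ \emph{regular} if, near zero, $M(t)/t^2$ is monotone and
\begin{equation}\label{reg}
M(t^2)\approx t^2M(t).
\end{equation}

The paper is organized as follows. Section 2 deals with general symmetric spaces. It shows in particular that $\ell_M$ has a subspace without the AP if $J_1(M)<\infty$, and a quotient without the AP if $J_2(M)<\infty$. This part is a sharpening of Davie's construction. Section 3 collects facts on Orlicz functions and determinants.

Section 4 contains the main step, Theorem 2: if $M$ is regular and both integrals diverge, then $\ell_M$ has the Lidskii property. Deriving a trace formula from the growth of a Fredholm determinant is a classical method, used in related settings in \cite{Pi,JS14}. Our estimate of the determinant is obtained on average over the radii, with a weight determined by $M$.

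In Section 5 the two directions are combined in Theorem 3, which is then applied to Zygmund and Lorentz spaces. Example 2 shows that condition (\ref{reg}) cannot be dropped. When $M(t)/t^2$ is non-increasing and $J_2(M)<\infty$, we decide the Lidskii property and the AP for quotients, but not the AP for subspaces.

\sect{2. On subspaces and quotients without the approximation property}

Davie's example rests on an infinite matrix with square zero, non-zero trace and small entries (see \cite{Da} and \cite[Section 2.d]{LT}). His construction was adapted to spaces near $\ell_2$ in \cite{CGJ}. His probabilistic estimate of the entries contains a logarithmic factor. We avoid this factor by using mutually unbiased bases.

\begin{lemma}\label{matrix}
There are a partition of $\mathbb N$ into sets $\Gamma_k$, $k\ge0$, with $|\Gamma_k|=3\cdot2^k$, and a matrix $D=(d_{ij})$ such that
\begin{itemize}
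\item[(i)] $d_{ij}=0$ if $i\in\Gamma_k$, $j\in\Gamma_l$ and $|k-l|>1$;
\item[(ii)] $|d_{ij}|\le C2^{-3k/2}$ if $i\in\Gamma_k$;
\item[(iii)] $D^2=0$ and $\sum_id_{ii}=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Identify $\C^{\Gamma_k}$ with $H_k=\C^3\otimes(\C^2)^{\otimes k}$. This is the orthogonal sum of three copies of $(\C^2)^{\otimes k}$, which we label $(k,a)$, $a=1,2,3$.

Let $\zeta=e^{2\pi i/3}$ and $v_l=3^{-1/2}(1,\zeta^l,\zeta^{2l})$ for $l=0,1,2$. Put $F_k=v_0\otimes(\C^2)^{\otimes k}$ and $G_k=H_k\ominus F_k$. The formula
\[
S_k(v_l\otimes h)=v_0\otimes h\otimes e_l,\qquad l=1,2,
\]
defines a unitary map $S_k:G_k\to F_{k+1}$. Define an operator $N$ on $\bigoplus_kH_k$ by $N=0$ on $F_0$ and
\[
N(g,f)=2^{-k-1}(g-S_k^*f,\;S_kg-f),\qquad (g,f)\in G_k\oplus F_{k+1}.
\]
Then $N^2=0$. The compression of $N$ to $H_0$ is $\frac12P_{G_0}$ and has trace $1$. For $k\ge1$ the compression to $H_k$ is
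\[
2^{-k-1}P_{G_k}-2^{-k}P_{F_k}=2^{-k-1}(I-3P_{F_k}).
\]
Its block from $(k,a)$ to $(k,b)$ is $0$ if $a=b$ and $-2^{-k-1}I$ if $a\ne b$. The block of $N$ from $(k,a)$ to $(k+1,b)$ has the form $h\mapsto2^{-k-1}h\otimes u$ with $\|u\|_2\le1$. The block in the opposite direction is minus its adjoint.

By \cite{WF}, $\C^8$ has nine mutually unbiased orthonormal bases. Hence there are unitary $8\times8$ matrices $B_1,\dots,B_6$ such that all entries of $B_\gamma B_{\gamma'}^*$ have modulus $8^{-1/2}$ when $\gamma\ne\gamma'$. Give the copy $(k,a)$ the colour $\gamma=a$ for even $k$ and $\gamma=a+3$ for odd $k$. Let $W$ act on this copy as
\[
B_\gamma^{\otimes\lfloor k/3\rfloor}\otimes I,
\]
where $I$ is the identity on the last $k-3\lfloor k/3\rfloor$ factors $\C^2$. Put $D=WNW^*$.

Properties (i) and (iii) are inherited from $N$, and the diagonal of $D$ vanishes outside $\Gamma_0$. Apart from the compression to $H_0$, every non-zero block of $D$ joins copies of different colours $\gamma,\gamma'$. If $k$ is the smaller of their levels, this block equals
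\[
2^{-k-1}(B_\gamma B_{\gamma'}^*)^{\otimes\lfloor k/3\rfloor}\otimes R
\]
with a contraction $R$. Its entries have modulus at most $2^{-k-1}8^{-\lfloor k/3\rfloor/2}\le2^{-3k/2}$. This proves (ii).
\end{proof}

\begin{theorem}\label{neg}
Let $X$ be a symmetric sequence space with fundamental function $\phi$.
\begin{itemize}
\item[(i)] If $\sum_n n^{-3/2}\phi(n)<\infty$, then $X$ has a subspace without the AP.
\item[(ii)] If $\sum_n n^{-1/2}/\phi(n)<\infty$, then $X$ has a quotient without the AP.
\end{itemize}
\end{theorem}

\begin{proof}
A row or column of $D$ with index in $\Gamma_k$ has at most $11\cdot2^k$ non-zero entries, each of modulus at most $C2^{-3k/2}$. Recall also that $\phi$ is non-decreasing and subadditive.

(i) The columns $c_j$ of $D$ satisfy
\[
\sum_j\|c_j\|_X\le C\sum_k2^{-k/2}\phi(2^k)<\infty .
\]
Let $Y$ be their closed linear span. The operator $x\mapsto\sum_jx(j)c_j$ vanishes on $Y$ because $D^2=0$, while $\sum_jc_j(j)=1$. Thus (\ref{AP}) fails in $Y$.

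(ii) Averaging over permutations gives $\sum_{n\in E}|x(n)|\le |E|\,\|x\|_X/\phi(|E|)$ for every finite non-empty set $E$. Hence the rows $r_i$ of $D$ satisfy
\[
\sum_i\|r_i\|_{X^*}\le C\sum_k2^{k/2}/\phi(2^k)<\infty .
\]
Let $Y=\bigcap_i\ker r_i$. The $r_i$ are functionals on $X/Y$. Since $D^2=0$, we have $\sum_i\langle r_i,x\rangle e_i\in Y$ for all $x\in X$, while $\sum_i\langle r_i,e_i\rangle=1$. Thus (\ref{AP}) fails in $X/Y$.
\end{proof}

\begin{corollary}\label{negM}
Let $M$ be any Orlicz function. If $J_1(M)<\infty$, then $\ell_M$ has a subspace without the AP. If $J_2(M)<\infty$, then $\ell_M$ has a quotient without the AP.
\end{corollary}

\begin{proof}
The two series in Theorem \ref{neg} converge together with the integrals
\[
\int_0^1\frac{dv}{\sqrt v\,M^{-1}(v)}=2J_1(M)+2,\qquad
\int_0^1\frac{M^{-1}(v)}{v^{3/2}}\,dv=2J_2(M)-2,
\]
respectively. Both equalities follow from Fubini's theorem.
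\end{proof}

\sect{3. Some properties of Orlicz functions and determinants}

Suppose that $\mu(t)=M(t)/t^2$ is monotone on $(0,t_*]$, where $t_*\le1$. For $0<t\le1$ put
\[
w(t)=\big(\mu(\min(t,t_*))/\mu(t_*)\big)^{\pm1/2},
\]
with the sign chosen so that $w$ is non-increasing. Then $w$ is continuous, $w(1)=1$, and
\begin{equation}\label{w}
M(t)\approx t^2w(t)^{2\kappa}\qquad(0<t\le1),
\end{equation}
where $\kappa=-1$ if $\mu$ is non-decreasing near zero and $\kappa=1$ otherwise. Consequently,
\begin{equation}\label{div}
J_1(M)=J_2(M)=\infty\quad\Longleftrightarrow\quad\int_0^1\frac{dt}{t\,w(t)}=\infty .
\end{equation}
Condition (\ref{reg}) is equivalent to
\begin{equation}\label{doub}
w(t^2)\le Cw(t)\qquad(0<t\le1).
\end{equation}
Iteration of (\ref{doub}) gives $w(t)\le C(\log(e/t))^C$. A regular $M$ satisfies the $\Delta_2$-condition at zero. So the unit vectors form a basis of $\ell_M$, and functionals on $\ell_M$ are sequences acting by $\langle y,x\rangle=\sum_ny(n)x(n)$.

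In sums involving $w(|x(n)|)$, the terms with $x(n)=0$ are omitted.

\begin{lemma}\label{modular}
Let $M$ be regular, and let $x$ and $y$ lie in the unit balls of $\ell_M$ and $\ell_M^*$. Then $\|x\|_\infty\le1$, $\|y\|_\infty\le1$, $\sum_n|x(n)y(n)|\le1$, and
\[
\sum_n|x(n)|^2w(|x(n)|)^{2\kappa}\le C,\qquad
\sum_n|y(n)|^2w(|y(n)|)^{-2\kappa}\le C,
\]
where $C$ depends only on $M$.
\end{lemma}

\begin{proof}
Only the last estimate needs a proof. Let $M^*(u)=\sup_{v\ge0}(uv-M(v))$ be the Young conjugate of $M$. For every finitely supported sequence $v\ge0$,
\[
\sum_n|y(n)|v(n)\le\|v\|_M\le1+\sum_nM(v(n)).
\]
Hence $\sum_nM^*(|y(n)|)\le1$. It remains to show that $M^*(u)\ge cu^2/\mu(u)$ on $(0,1]$.

By (\ref{w}) and (\ref{doub}), there is $C_0$ such that $\mu(v)\le C_0\mu(u)$ whenever $0<u^2\le v\le\sqrt u\le1$. The number $v=u/(2C_0\mu(u))$ lies in this range for all small $u$, since $w$ has at most polylogarithmic growth. For such $u$,
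\[
M^*(u)\ge uv-v^2\mu(v)\ge\frac{u^2}{4C_0\mu(u)} .
\]
As $M^*$ is non-decreasing, the estimate extends to $(0,1]$ with a smaller constant.
\end{proof}

For a compact operator $F$ between Hilbert spaces, $s_l(F)$ are its singular values, $\|F\|_1$ is its trace norm and $\|F\|_2$ is its Hilbert--Schmidt norm. Put
\[
\Lambda(F)=\sum_l\log(1+s_l(F)).
\]
We use three classical facts. First, for trace class operators (see \cite{SS}),
\begin{equation}\label{sub}
\Lambda(F_1+F_2)\le\Lambda(F_1)+\Lambda(F_2).
\end{equation}
Second, Horn's inequalities \cite[Chapter II]{GK} give, for every $k$,
\begin{equation}\label{Horn}
\sum_{l\le k}\log(1+s_l(UV))\le\sum_{l\le k}\log(1+s_l(U)s_l(V)).
\end{equation}
Third, the regularized determinant
\[
{\det}_2(I+A)=\prod_k(1+\lambda_k(A))e^{-\lambda_k(A)}
\]
is continuous on the Hilbert--Schmidt class, and $z\mapsto\det_2(I+zA)$ is entire \cite[Chapter IV]{GK}.

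\begin{lemma}\label{det}
If $F$ is a trace class operator and $G$ is a Hilbert--Schmidt operator on $\ell_2$, then
\[
\log\big|e^{\tr F}{\det}_2(I+F+G)\big|\le\Lambda(2F)+\tfrac12\|G\|_2^2 .
\]
\end{lemma}

\begin{proof}
By compression and continuity it suffices to consider finite matrices. For these, the expression inside the modulus is $e^{-\tr G}\det(I+F+G)$.

Choose an orthonormal basis $(f_l)$ with $\|Ff_l\|=s_l(F)$. Put $\gamma_l=\|Gf_l\|$ and $\beta_l=\operatorname{Re}(Gf_l,f_l)$. Then
\[
\|f_l+Gf_l\|^2=1+2\beta_l+\gamma_l^2\le e^{2\beta_l+\gamma_l^2},\qquad
-\beta_l\le\gamma_l\le\tfrac12(1+\gamma_l^2).
\]
Therefore
\[
e^{-\beta_l}\|(I+F+G)f_l\|\le(1+\sqrt e\,s_l(F))\,e^{\gamma_l^2/2}.
\]
Multiply these estimates over $l$ and apply Hadamard's inequality.
\end{proof}

The gain in the proof of Theorem 2 comes from the next lemma, whose bound depends only logarithmically on $\sum_l\alpha_l$.

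\begin{lemma}\label{entropy}
Let $\alpha_l,b_l\ge0$, and suppose that $\alpha=\sum_l\alpha_l$ and $b=\sum_lb_l$ are finite. Then
\[
\int_0^\infty\sum_{l:\ \rho\alpha_l>1}\log(1+\rho b_l)\,\frac{d\rho}{\rho^2}\le1+b\big(1+\log(1+\alpha)\big).
\]
\end{lemma}

\begin{proof}
We may assume $b>0$. An index with $\alpha_lb_l=0$ contributes nothing. Any other index contributes
\[
\int_0^{\alpha_l}\log\Big(1+\frac{b_l}u\Big)du
=\alpha_l\log\Big(1+\frac{b_l}{\alpha_l}\Big)+b_l\log\Big(1+\frac{\alpha_l}{b_l}\Big)
\le b_l+b_l\log\Big(1+\frac{\alpha_l}{b_l}\Big).
\]
By concavity of the logarithm, the total is at most $b+b\log(1+\alpha/b)$. Finally, $1+\alpha/b\le(1+\alpha)(1+1/b)$ and $b\log(1+1/b)\le1$.
\end{proof}

\sect{4. On the trace formula in $\ell_M$}

\begin{theorem}\label{pos}
If $M$ is regular and $J_1(M)=J_2(M)=\infty$, then $\ell_M$ has the Lidskii property.
\end{theorem}

We derive this from the following estimate for determinants.

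\begin{proposition}\label{growth}
Let $w:(0,1]\to[1,\infty)$ be continuous, non-increasing and unbounded, with $w(1)=1$. Assume (\ref{doub}) and $\int_0^1dt/(tw(t))=\infty$. Let $x_j,y_i$ $(i,j\in\mathbb N)$ be sequences bounded by $1$ such that, for all $i,j$,
\[
\sum_n\frac{|x_j(n)|^2}{w(|x_j(n)|)^2}\le C,\qquad
\sum_n|y_i(n)|^2w(|y_i(n)|)^2\le C,\qquad
\sum_n|y_i(n)x_j(n)|\le1 .
\]
Let $\sigma_i>0$ and $\sum_i\sigma_i\le1$. Consider the Hilbert--Schmidt matrix $A=(\sqrt{\sigma_i\sigma_j}\,\langle y_i,x_j\rangle)_{i,j}$, and put
\[
\tau=\sum_i\sigma_i\langle y_i,x_i\rangle,\qquad
h(r)=\frac1r\log\max_{|z|=r}\big|e^{\tau z}{\det}_2(I+zA)\big| .
\]
Then $\liminf_{r\to\infty}h(r)=0$.
\end{proposition}

\begin{proof}
By the maximum principle, $h\ge0$. The constants below depend only on $w$ and on the constant in the hypotheses. We divide the proof into four steps.

\medskip
$1^\circ$. \emph{Decomposition by the size of the coordinates.} Fix $K\ge2$ such that $K>w(1/e)$ and $w(t^2)<Kw(t)$ for all $t$. Choose $1=t_0>t_1>\dots$ with $w(t_p)=K^p$, and put $L_p=\log(1/t_p)$. Then $t_1<1/e$ and $t_{p+1}<t_p^2$, so
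\begin{equation}\label{lac}
L_{p+1}\ge2L_p,\qquad L_{p+1}\ge2^p\qquad(p\ge0).
\end{equation}
Since $w\ge K^p$ on $(t_{p+1},t_p]$, the divergence of the integral gives
\begin{equation}\label{series}
\sum_pK^{-p}L_{p+1}=\infty .
\end{equation}

For a sequence $x$, let $x^{[p]}$ be its restriction to the set $\{n:t_{p+1}<|x(n)|\le t_p\}$. Put $\xi_j^p=K^{-p}x_j^{[p]}$ and $\eta_i^q=K^qy_i^{[q]}$. By the hypotheses,
\[
\sum_p\|\xi_j^p\|_2^2\le C,\qquad\sum_q\|\eta_i^q\|_2^2\le C .
\]
The non-zero coordinates of $\eta_i^q$ exceed $K^qt_{q+1}$ in modulus. Hence
\begin{equation}\label{l1}
\|\eta_i^q\|_1\le CK^{-q}e^{L_{q+1}} .
\end{equation}

Introduce the matrices
\[
U_q=\big(\sqrt{\sigma_i}\,\eta_i^q(n)\big)_{i,n},\qquad
V_p=\big(\sqrt{\sigma_j}\,\xi_j^p(n)\big)_{n,j},
\]
and put $\varepsilon_q=\|U_q\|_2$. Then $\sum_q\varepsilon_q^2\le C$ and $\sum_p\|V_p\|_2^2\le C$. Entry by entry,
\[
A=\sum_{p,q\ge0}K^{p-q}U_qV_p .
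\]
Let $A_0$ be the part of this sum with $p\le q+1$. It is of trace class: apply the Cauchy--Schwarz inequality for each fixed $d=q-p\ge-1$ to get $\|A_0\|_1\le C\sum_{d\ge-1}K^{-d}$.

For $m\ge2$ and $0\le q\le m-2$, put $W_{q,m}=\sum_{p=q+2}^mK^{p-m}V_p$. Then
\begin{equation}\label{dec}
A=A_0+\sum_{q=0}^{m-2}K^{m-q}U_qW_{q,m}+R_m,
\end{equation}
where $R_m$ collects the terms with $p\ge p(q):=\max(m+1,q+2)$. By (\ref{lac}),
\[
L_{q+1}-L_{p(q)}\le-L_{p(q)}/2\le-L_{m+1}/2 .
\]
So (\ref{l1}) shows that the $(i,j)$ entry of $R_m$ has modulus at most
\[
\sqrt{\sigma_i\sigma_j}\sum_q\|y_i^{[q]}\|_1\,t_{p(q)}
\le C\sqrt{\sigma_i\sigma_j}\,e^{-L_{m+1}/2}\sum_qK^{-2q}.
\]
Consequently,
\begin{equation}\label{rem}
\|R_m\|_2\le Ce^{-L_{m+1}/2}.
\end{equation}

\medskip
$2^\circ$. \emph{Splitting the operators $U_qW_{q,m}$.} We split each of them into a part of finite rank and a part with small Hilbert--Schmidt norm. The bounds for both parts will be independent of $m$. Put
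\[
\alpha_q(n)=2^qe^{L_{q+1}}\sum_i\sigma_i|\eta_i^q(n)| .
\]
By (\ref{lac}) and (\ref{l1}), $\sum_n\alpha_q(n)\le Ce^{3L_{q+1}}$. For $\rho>0$, let $\Pi_q(\rho)$ be the coordinate projection onto the finite set $\{n:\rho\alpha_q(n)>1\}$.

Let $V:\ell_2\to\ell_2(\ell_2)$ be the operator $u\mapsto(V_pu)_p$. Then $\|V\|_2\le C$. The operator $W_{q,m}$ is $V$ followed by an operator of norm at most $(1-K^{-2})^{-1/2}\le2$. Thus $s_l(W_{q,m})\le2s_l(V)$. Put
\[
b_{q,l}=4s_l(U_q)s_l(V),\qquad\text{so that}\qquad\sum_lb_{q,l}\le C\varepsilon_q .
\]
Let $(\alpha_{q,l}^*)_l$ be the non-increasing rearrangement of $\alpha_q$. The rank of $\Pi_q(\rho)$ is the number of $l$ with $\rho\alpha^*_{q,l}>1$. Hence (\ref{Horn}) gives
\begin{equation}\label{heavy}
\Lambda\big(2\rho\,U_q\Pi_q(\rho)W_{q,m}\big)\le
f_q(\rho):=\sum_{l:\ \rho\alpha_{q,l}^*>1}\log(1+\rho b_{q,l}).
\end{equation}

For the other part, put $\nu(n)=\sum_j\sigma_j\sum_p|\xi_j^p(n)|^2$. Then $\sum_n\nu(n)\le C$. For fixed $j$ the vectors $\xi_j^p$ have disjoint supports, so $\sum_j|W_{q,m}(n,j)|^2\le\nu(n)$. Write $E=\{n:\rho\alpha_q(n)\le1\}$. By the Cauchy--Schwarz inequality,
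\begin{align*}
\|U_q(I-\Pi_q(\rho))W_{q,m}\|_2^2
&=\sum_{i,j}\sigma_i\Big|\sum_{n\in E}\eta_i^q(n)W_{q,m}(n,j)\Big|^2\\
&\le\sum_i\sigma_i\|\eta_i^q\|_1\sum_{n\in E}|\eta_i^q(n)|\,\nu(n).
\end{align*}
Together with (\ref{l1}), this gives
\begin{equation}\label{light}
2^q\|U_q(I-\Pi_q(\rho))W_{q,m}\|_2^2\le Cg_q(\rho),\qquad
g_q(\rho):=\sum_{n:\ \rho\alpha_q(n)\le1}\alpha_q(n)\nu(n).
\end{equation}

Put $\Phi_q(\rho)=f_q(\rho)+\rho^2g_q(\rho)$. We have $\int_0^\infty g_q(\rho)\,d\rho\le\sum_n\nu(n)\le C$, and Lemma \ref{entropy} applies to $f_q$. Therefore
\begin{equation}\label{key}
\int_0^\infty\Phi_q(\rho)\,\frac{d\rho}{\rho^2}\le C(1+\varepsilon_qL_{q+1}).
\end{equation}

\medskip
$3^\circ$. \emph{The estimate at one radius.} Consider the intervals
\[
Q_m=\big(e^{L_m/2},e^{L_{m+1}/2}\big],\qquad m\ge2,
\]
which partition a half-line. For $r\in Q_m$ put $\rho_q=K^{m-q}r$ and
\[
F_r=A_0+\sum_{q=0}^{m-2}K^{m-q}U_q\Pi_q(\rho_q)W_{q,m},\qquad G_r=A-F_r .
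\]
The operator $F_r$ is of trace class. By (\ref{sub}) and (\ref{heavy}),
\[
\Lambda(2rF_r)\le\Lambda(2rA_0)+\sum_{q=0}^{m-2}f_q(\rho_q).
\]
Any Hilbert space vectors satisfy $\|\sum_qu_q\|^2\le2\sum_q2^q\|u_q\|^2$. Combining this with (\ref{dec}), (\ref{rem}) and (\ref{light}), we get
\[
r^2\|G_r\|_2^2\le C+C\sum_{q=0}^{m-2}\rho_q^2g_q(\rho_q).
\]

We claim that $\tr F_r\to\tau$ as $r\to\infty$. The series $\tau=\sum_{i,n}\sigma_iy_i(n)x_i(n)$ converges absolutely, and $\tr F_r$ is the sum of a subset of its terms. Consider a non-zero term, and define $p,q$ by
\[
t_{p+1}<|x_i(n)|\le t_p,\qquad t_{q+1}<|y_i(n)|\le t_q .
\]
If $p\le q+1$, this term always occurs in $\tr F_r$. Otherwise it occurs as soon as $m\ge p$ and $\rho_q\alpha_q(n)>1$. This holds for all large $r$, because $\alpha_q(n)>0$ and $\rho_q\ge r$. The claim follows by dominated convergence.

Dominated convergence also gives $\Lambda(2rA_0)=o(r)$. Now apply Lemma \ref{det} to $zF_r$ and $zG_r$ with $|z|=r$. We obtain
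\begin{equation}\label{h}
h(r)\le o(1)+CH(r),\qquad
H(r):=\frac1r\sum_{q=0}^{m-2}\Phi_q(K^{m-q}r)\quad(r\in Q_m).
\end{equation}

\medskip
$4^\circ$. \emph{Averaging over the radii.} Let $\omega$ be the measure equal to $K^{-m}\,dr/r$ on $Q_m$. By (\ref{lac}),
\[
\omega(Q_m)=\tfrac12K^{-m}(L_{m+1}-L_m)\ge\tfrac14K^{-m}L_{m+1}.
\]
The substitution $\rho=K^{m-q}r$ gives
\[
\int_{Q_m}\frac{\Phi_q(K^{m-q}r)}r\,d\omega(r)=K^{-q}\int_{K^{m-q}Q_m}\Phi_q(\rho)\,\frac{d\rho}{\rho^2}.
\]
For fixed $q$, the intervals $K^{m-q}Q_m$ are pairwise disjoint. Hence, by (\ref{key}),
\[
\frac{\sum_{m=2}^N\int_{Q_m}H\,d\omega}{\sum_{m=2}^N\omega(Q_m)}
\le C\,\frac{\sum_{q=0}^{N-2}K^{-q}(1+\varepsilon_qL_{q+1})}{\sum_{m=2}^NK^{-m}L_{m+1}} .
\]
The right-hand side tends to $0$ as $N\to\infty$, by (\ref{series}) and because $\varepsilon_q\to0$. Since $\omega$ has infinite total mass, $\liminf_{r\to\infty}H(r)=0$. The proposition now follows from (\ref{h}).
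\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
Let $w$ and $\kappa$ be as in (\ref{w}). If $w$ is bounded, then $\ell_M=\ell_2$ with an equivalent norm, and Lidskii's theorem applies. Assume that $w$ is unbounded.

After normalizing a given nuclear representation and multiplying the operator by a constant, we may write
\[
Tx=\sum_i\sigma_i\langle y_i,x\rangle x_i,\qquad
\sigma_i>0,\quad\sum_i\sigma_i\le1,\quad\|x_i\|\le1,\quad\|y_i\|\le1 .
\]
Define $A$, $\tau$ and $h$ as in Proposition \ref{growth}. If $\kappa=-1$, its hypotheses hold by Lemma \ref{modular} and (\ref{div}). If $\kappa=1$, they hold after interchanging the $x_i$ and the $y_i$. This transposes $A$ and changes neither $\tau$ nor $h$. In both cases $\liminf_{r\to\infty}h(r)=0$.

Define $S_1:\ell_M\to\ell_2$ and $S_2:\ell_2\to\ell_M$ by
\[
S_1x=(\sqrt{\sigma_i}\,\langle y_i,x\rangle)_i,\qquad S_2u=\sum_j\sqrt{\sigma_j}\,u(j)x_j .
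\]
Then $T=S_2S_1$ and $A=S_1S_2$. So $T$ and $A$ have the same non-zero eigenvalues $\lambda_k$, with the same algebraic multiplicities. Suppose that $\sum_k|\lambda_k|<\infty$. Then
\[
e^{\tau z}{\det}_2(I+zA)=e^{az}P(z),\qquad
a=\tau-\sum_k\lambda_k,\qquad P(z)=\prod_k(1+\lambda_kz).
\]

Since $P(0)=1$, Jensen's formula shows that the mean of $\log^-|P|$ on the circle $|z|=r$ is at most the mean of $\log^+|P|$. The latter is at most $\sum_k\log(1+r|\lambda_k|)=o(r)$. On the same circle,
\[
(\operatorname{Re}az)^+\le rh(r)+\log^-|P(z)| .
\]
Taking means gives $|a|/\pi\le h(r)+o(1)$. Hence $a=0$, which is (\ref{Lid}).
\end{proof}

\sect{5. On the hereditary approximation property of $\ell_M$}

The results of Sections 2 and 4 together give the characterization.

\begin{theorem}\label{main}
For a regular Orlicz function $M$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $J_1(M)=J_2(M)=\infty$;
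\item[(ii)] $\ell_M$ has the Lidskii property;
\item[(iii)] every subspace of every quotient of $\ell_M$ has the AP;
\item[(iv)] every subspace and every quotient of $\ell_M$ has the AP.
\end{itemize}
If $M(t)/t^2$ is non-decreasing near zero, they hold if and only if $\ell_M$ has the HAP. If it is non-increasing near zero, they hold if and only if every quotient of $\ell_M$ has the AP.
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is Theorem \ref{pos}, (iii)$\Rightarrow$(iv) is trivial, and (iv)$\Rightarrow$(i) is Corollary \ref{negM}.

The implication (ii)$\Rightarrow$(iii) holds in every Banach space, by a standard argument (cf.\ \cite{JS14}). Let $Z=Y/Y_0$ with $Y_0\subset Y\subset\ell_M$, and let $z_i^*,z_i$ satisfy the assumptions in (\ref{AP}). Lift $z_i$ to $x_i\in Y$ with $\|x_i\|\le2\|z_i\|$. View $z_i^*$ as a functional on $Y$ vanishing on $Y_0$, and extend it to $y_i\in\ell_M^*$ with the same norm.

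The operator $Tx=\sum_i\langle y_i,x\rangle x_i$ maps $\ell_M$ into $Y$, maps $Y$ into $Y_0$, and vanishes on $Y_0$. Thus $T^3=0$, and (\ref{Lid}) gives $\sum_i\langle z_i^*,z_i\rangle=\sum_i\langle y_i,x_i\rangle=0$.

Finally, if $M(t)/t^2$ is non-decreasing near zero, then $J_2(M)=\infty$. If it is non-increasing near zero, then $J_1(M)=\infty$. So the last two assertions follow from Corollary \ref{negM}.
\end{proof}

For Orlicz functions given by explicit formulas, regularity need not be assumed. A function is \emph{logarithmico-exponential} if it is built from the variable and real constants by finitely many arithmetic operations, exponentials and logarithms. By Hardy's theorem \cite{Ha}, every such function defined near $+\infty$ is eventually monotone.

\begin{corollary}
The conclusions of Theorem \ref{main} hold for every Orlicz function which coincides near zero with a logarithmico-exponential function.
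\end{corollary}

\begin{proof}
The quotient $M(t)/t^2$ is monotone near zero, so $w$ is defined. Condition (\ref{reg}) was used only for (i)$\Rightarrow$(ii). It therefore suffices to derive (\ref{doub}) from (i).

Put $u(s)=w(e^{-s})$. By Hardy's theorem, $su'(s)/u(s)$ has a limit in $[0,\infty]$ as $s\to\infty$. If this limit exceeded $1$, then $\int^\infty ds/u(s)$ would converge, contrary to (\ref{div}). So the limit is finite. Hence $u(2s)\le Cu(s)$, which is (\ref{doub}).
\end{proof}

\begin{example}
Let $M(t)=ct^2|\log t|^a$ near zero, where $a\in\mathbb R$. Then $\ell_M$ has the Lidskii property if and only if $-2\le a\le2$. In this range all subspaces of its quotients have the AP. For $a<-2$ some subspace fails the AP, and for $a>2$ some quotient fails it.

The criterion also decides finer scales. If
\[
M(t)=\frac{ct^2}{|\log t|^2(\log|\log t|)^b}
\]
near zero, then $\ell_M$ has the HAP if and only if $b\le2$.
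\end{example}

Next we turn to the Lorentz sequence spaces $d(v,2)$. Their norm is $(\sum_nv_nx^*(n)^2)^{1/2}$, where $x^*$ is the non-increasing rearrangement of $|x|$.

\begin{corollary}
Let $(v_n)$ be a positive non-increasing sequence with $v_n\le Cv_{n^2}$. Then $d(v,2)$ has the HAP if and only if it has the Lidskii property, and this holds if and only if
\[
\sum_n\frac{\sqrt{v_n}}n=\infty .
\]
\end{corollary}

\begin{proof}
Put $\mu_0(t)=v_{\lfloor1/t\rfloor}$ for $t\le1$ and $\mu_0(t)=v_1$ for $t>1$. Let $M(t)=c\int_0^tu\mu_0(u)\,du$, with $M(1)=1$. Then
\[
M(t)/t^2=c\int_0^1u\mu_0(tu)\,du
\]
is non-decreasing and equivalent to $\mu_0(t)$. So $M$ is regular, and $J_1(M)=\infty$ exactly when the series diverges.

It remains to see that $d(v,2)=\ell_M$. Both fundamental functions exceed $n^{1/3}$ for large $n$. Hence an element $x$ of either space satisfies $x^*(n)\le n^{-1/4}$ for large $n$. If $1/n\le x^*(n)\le n^{-1/4}$, then $M(x^*(n))\approx v_nx^*(n)^2$. The indices with $x^*(n)<1/n$ contribute a finite amount to both sums. Thus the spaces coincide, and their norms are equivalent by the closed graph theorem.
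\end{proof}

Within the class of regular Orlicz spaces, the question of Johnson and Szankowski has a positive answer.

\begin{corollary}
If $M$ is regular and $d_n(\ell_M)=O(\log n)$, then $\ell_M$ has the Lidskii property and the HAP. Moreover, there are Orlicz spaces with both properties for which $d_n(\ell_M)\ge c\log n$.
\end{corollary}

\begin{proof}
Averaging over signs in the span of $e_1,\dots,e_n$ gives
\[
d_n(\ell_M)\ge\max\big(\phi(n)/\sqrt n,\ \sqrt n/\phi(n)\big).
\]
For $t=M^{-1}(1/n)$ we have $\phi(n)/\sqrt n=\sqrt{\mu(t)}$, and $1/n\le t\le n^{-1/4}$ for large $n$. By (\ref{w}) and (\ref{doub}), $d_n(\ell_M)\ge cw(1/n)$.

If $d_n(\ell_M)=O(\log n)$, it follows that $w(t)\le C\log(e/t)$, so the integral in (\ref{div}) diverges. For the second assertion, take $a=\pm2$ in Example 1.
\end{proof}

\begin{remark}
All the statements about the AP also hold for real Orlicz spaces. Indeed, a complex Banach space has the AP if and only if it has it as a real space, and a real space has the AP if and only if its complexification does. Moreover, the complex space $\ell_M$ is isomorphic over $\mathbb R$ to the real space $\ell_M$.
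\end{remark}

Monotonicity of $M(t)/t^2$ alone is not sufficient in Theorem \ref{main}.

\begin{example}
Let $E=\bigcup_{j\ge1}[b_j,b_j+j]$, where $b_1=0$ and $b_{j+1}=b_j+j+e^{j(j+1)/2}$. Put
\[
\mu_0(e^{-s})=\exp(-2|E\cap[0,s]|)\quad(s\ge0),\qquad\mu_0(t)=1\quad(t>1),
\]
and let $M(t)=c\int_0^tu\mu_0(u)\,du$, with $M(1)=1$. For $0<u\le1$ we have $u^2\mu_0(t)\le\mu_0(tu)\le\mu_0(t)$. Hence $M(t)/t^2$ is non-decreasing and equivalent to $\mu_0(t)$.

Each gap of $E$ contributes $1$ to $\int_0^\infty\sqrt{\mu_0(e^{-s})}\,ds$. So $J_1(M)=J_2(M)=\infty$.

On the other hand, $M(\lambda u)\ge cu^4M(\lambda)$ for all $0<\lambda,u\le1$. The reverse estimate holds, with a constant independent of $j$, for $\lambda=e^{-b_j}$ and $u=e^{-j}$. Thus the upper index of $M$ at zero equals $4$, and $\ell_M$ contains a copy of $\ell_4$ by \cite[Theorem 4.a.9]{LT}. By Theorem \ref{neg}(i) applied to $\ell_4$, the space $\ell_M$ fails the HAP.
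\end{example}

We end with the part of the scale in Example 1 where our results do not decide the HAP.

\medskip
\noindent\textbf{Problem.} Let $M(t)\approx t^2|\log t|^a$ near zero, with $a>2$. Does $\ell_M$ have a subspace without the AP?

\end{document}
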